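\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IED}{{\rm IED}}
\newcommand{\essinf}{\mathrm{ess\,inf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[A criterion and exact left tails]{Inverse Exponential Decay: A Criterion and Exact Left Tails for the Stochastic Fixed Point Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tail estimates, stochastic fixed point equation, small deviations, regular variation, Fleming--Viot process}

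\begin{document}

\begin{abstract}
Let $X$ solve $X\stackrel{d}{=}AX+B$, where $A,B\geq0$. We give a necessary and sufficient condition for $X$ to have ``inverse exponential decay'' (IED) of the left tail. The condition involves one explicit function of the law of $(A,B)$, and no assumption is made on the left tail of $B$ or on the dependence between $A$ and $B$. Under a smoothness assumption, which also allows dependence, we find the asymptotics of $\P(X<x)$ itself, and not only of its logarithm. The formula contains an oscillating factor that cannot in general be replaced by a constant. We also solve in closed form the equation associated with the two-particle Fleming--Viot process.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the probability that a solution of the stochastic fixed point equation
\begin{equation}\label{sfpe}
X\stackrel{d}{=}AX+B,\qquad X\text{ independent of }(A,B),
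\end{equation}
is close to $0$. The coefficients $A$ and $B$ will be nonnegative.

At the other end of the half-line, the theorem of Kesten and Goldie (\cite{Kesten,Goldie}, see also the book \cite{BDM}) gives conditions under which $\P(X>x)\sim C_+x^{-\alpha}$ as $x\to\infty$. That theorem allows arbitrary dependence between $A$ and $B$, and it determines the probability up to a factor tending to $1$. The known results on the left tail restrict the dependence, and they determine only the logarithm of the probability. We address both points.

Burdzy, Ko{\l}odziejek and Tadi\'c \cite{BKT19} found the logarithmic asymptotics of $\P(X<x)$ as $x\to0^+$ for positively quadrant dependent coefficients. In \cite{BKT22} they extended the result to pairs $(A,B)$ that have a ``local dependence measure.'' Parallel results on light right tails are in \cite{Kol,LBK}. When $A$ is constant, $X$ is a series of independent terms and the question belongs to the theory of small deviations. For that case see \cite{Aurzada} for logarithmic asymptotics, and \cite{DLL,BR,Roz} for exact asymptotics of series with deterministic weights, where periodic terms are known to arise if the weights are geometric.

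\subsection{Review of the main results}
We use the following notion from \cite{BKT19}, in the notation of \cite{BKT22}.

\begin{defin}
Let $\rho>0$, let $H$ be regularly varying at $0$ with index $-\rho$, and let $\lambda\in[0,\infty]$. A nonnegative random variable $Z$ is $\IED^\rho_H(\lambda)$ if $-\log\P(Z<x)/H(x)\to\lambda$ as $x\to0^+$.
\end{defin}

By \cite[Thm.~7.6]{BKT19}, if $B$ is $\IED^\rho_H(\lambda)$, the coefficients are positively quadrant dependent, $\E\log A<0$ and $\E\log^+B<\infty$, then $X$ is $\IED^\rho_H(\Lambda)$ with
\begin{equation}\label{pqd}
\Lambda=\lambda\big(1-a^{\rho/(1+\rho)}\big)^{-1-\rho},\qquad a=\essinf(A).
\end{equation}
The local dependence measure (LDM) of \cite{BKT22} is the function
\begin{equation}\label{ldm}
g(r)=\lim_{x\to0^+}\frac{-\log\P(Arx+B<x)}{H(x)},\qquad r\geq0 .
\end{equation}
By \cite[Thm.~4.1]{BKT22}, if all these limits exist then, apart from degenerate cases, $X$ is $\IED^\rho_H(\lambda^*)$ with
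\begin{equation}\label{lstar}
\lambda^*=\inf_{r>1}\frac{g(r)}{1-r^{-\rho}}.
\end{equation}

Our first result replaces these sufficient conditions by a characterization. Let
\begin{equation}\label{defI}
I_\rho(x)=\inf_{r>1}\frac{-\log\P(Arx+B<x)}{1-r^{-\rho}},\qquad x>0 .
\end{equation}
This function is defined for every pair $(A,B)$. Theorem \ref{thm:crit} says that whenever $B\not\equiv0$ and \eqref{sfpe} has a nonnegative solution, we have for every $\Lambda\in[0,\infty)$,
\[
X\text{ is }\IED^\rho_H(\Lambda)\qquad\text{if and only if}\qquad \lim_{x\to0^+}I_\rho(x)/H(x)=\Lambda .
\]
In particular, $-\log\P(X<x)$ is regularly varying with index $-\rho$ exactly when $I_\rho$ is, and then the two functions are asymptotically equivalent. This covers pairs for which the LDM does not exist, and pairs for which $X$ is IED although $B$ has a polynomial left tail.

Our second result, Theorem \ref{thm:exact}, removes the logarithm. It applies when the infimum in \eqref{lstar} is attained at a single non-degenerate point $r=e^\tau$, and \eqref{ldm} holds in a differentiable sense near that point. In the simplest situation (Corollary \ref{cor:power}) it reads
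\begin{equation}\label{power}
\P(X<x)\sim Q(\log x)\,x^{\theta}\exp\Big(-\frac{\Lambda}{x^{\rho}}-\frac{\mu}{2\tau}\log^2x\Big),\qquad x\to0^+,
\end{equation}
where $\Lambda,\mu,\theta$ are explicit and $Q$ is positive, continuous and $\tau$-periodic. For independent coefficients with $a>0$ we verify the assumptions for all sufficiently smooth IED laws of $B$, under a mild condition on $A$ (Theorem \ref{thm:ind}).

Unlike the criterion, the exact asymptotics does not cover all pairs. For example, for independent coefficients with $a=0$ we obtain it only when $\P(A<x)$ is regularly varying at $0$. The factor $Q$ is identified only as a limit, and Example \ref{ex:osc} shows that it need not be constant.

Finally, the equation that motivated \cite{BKT19,BKT22} comes from a Fleming--Viot process. We show that its solution is exactly inverse gamma with parameters $(1/2,1/2)$ (Proposition \ref{prop:FV}).

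\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation. The criterion is proved in Section \ref{sec:crit} and the exact asymptotics in Section \ref{sec:exact}. Section \ref{sec:ind} deals with independent coefficients. Section \ref{sec:dep} contains examples with dependent coefficients, ending with the Fleming--Viot equation.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $A,B\geq0$, $\P(B>0)>0$, and $X$ is a finite nonnegative solution of \eqref{sfpe}. Such a solution exists and is unique in law if $\E\log A<0$ and $\E\log^+B<\infty$ (see \cite[Thm.~5.1]{BKT19}), and these conditions hold in all our examples. The letter $N$ denotes a standard normal random variable, and $c$ denotes a positive constant that may change from line to line. We write
\[
F(x)=\P(X<x),\qquad h(x)=-\log F(x),\qquad K(x,y)=\P(Ay+B<x).
\]
Note that $F$ is left-continuous and $K(x,y)$ is nonincreasing in $y$.

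\begin{lemma}\label{lem:basic}
The function $I_\rho$ is nonincreasing. For $x,y>0$, $r>1$ and $n\geq1$,
\begin{equation}\label{chain}
h(x)\leq h(y)-\log K(x,y),\qquad h(x)\leq h(r^nx)-n\log K(x,rx).
\end{equation}
In particular, $I_\rho(x)<\infty$ implies $h(x)<\infty$.
\end{lemma}

\begin{proof}
If $X<y$ and $Ay+B<x$ then $AX+B<x$. This gives the first inequality. The function $K(x,rx)=\P(Ar+B/x<1)$ is nondecreasing in $x$. This gives the monotonicity of $I_\rho$ and, by iteration, the second inequality. The last claim follows by taking $n$ large.
\end{proof}

The function $H$ matters only up to asymptotic equivalence at $0$. By the smooth variation theorem \cite[Thm.~1.8.2]{BGT}, we may and will assume that $H$ is smooth, that it decreases strictly from $\infty$ to $0$ on $(0,\infty)$, and that
\[
M(s):=H(e^{-s})\quad\text{satisfies}\quad M^{(k)}(s)\sim\rho^kM(s),\qquad s\to\infty,\ k\geq1 .
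\]
Then
\begin{equation}\label{unif}
\lim_{x\to0^+}\frac{H(x)-H(rx)}{H(x)(1-r^{-\rho})}=1\quad\text{uniformly in }r>1 .
\end{equation}
For $r\leq2$ this follows by integrating the relation $-xH'(vx)\sim\rho v^{-\rho-1}H(x)$ over $v\in[1,r]$. For $r\geq2$ it holds because $H(rx)/H(x)\to r^{-\rho}$ uniformly on $[1,\infty)$.

\section{Criterion for inverse exponential decay}\label{sec:crit}

All limits in this section are taken as $x\to0^+$.

\begin{thm}\label{thm:crit}
Let $\rho>0$ and let $H$ be regularly varying at $0$ with index $-\rho$.
\begin{enumerate}[(i)]
\item We have
\[
\liminf\frac{I_\rho(x)}{H(x)}\leq\liminf\frac{h(x)}{H(x)}\leq\limsup\frac{h(x)}{H(x)}\leq\limsup\frac{I_\rho(x)}{H(x)} .
\]
\item Let $\Lambda\in[0,\infty)$. Then $X$ is $\IED^\rho_H(\Lambda)$ if and only if $I_\rho(x)/H(x)\to\Lambda$.
\end{enumerate}
\end{thm}

We first prove a comparison lemma. The idea of comparing $X$ with a test distribution goes back to Grey \cite{Grey} and was used for left tails in \cite{BKT22}. The version below needs information on $K(x,\cdot)$ only for $x$ in a given interval, which is essential for the ``only if'' part of the theorem.

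\begin{lemma}\label{lem:comp}
Suppose that $\P(B=0,A<1)=0$. For every $\theta\in(0,1)$ there is $x_\theta>0$ with the following property. Let $0<x_2<x_1\leq x_\theta$, and let $V:[x_2,\infty)\to[0,\infty)$ be continuous and nonincreasing, with
\begin{equation}\label{test}
-\log K(x,y)\geq V(x)-V(y),\qquad x\in[x_2,x_1],\ y>x .
\end{equation}
If $F\leq c_0e^{-\theta V}$ on $[x_1,\infty)$ for some constant $c_0$, then the same inequality holds on $[x_2,x_1]$.
\end{lemma}

\begin{proof}
Let $Y_x=(x-B)^+/A\in[0,\infty]$, with $0/0=0$. Then $K(x,y)=\P(Y_x>y)$ for $y\geq0$, and \eqref{sfpe} becomes $F(x)=\E[F(Y_x);Y_x>0]$. Let $p_x=\P(Y_x>x)$. We have $p_x\leq\P(B<x,A<1)\to0$ and $\P(B<x)\to\P(B=0)<1$. So we can choose $x_\theta$ such that
\[
\P(B<x)+p_x^{1-\theta}/(1-\theta)<1,\qquad x\leq x_\theta .
\]

Extend $V$ continuously to $[0,\infty]$, making it constant on $[0,x_2]$. Fix $x\in[x_2,x_1]$ and let $Z=e^{V(x)-V(Y_x)}$. For $u\geq1$, the set $\{y:e^{V(x)-V(y)}>u\}$ is either empty or of the form $(y_u,\infty]$ with $x\leq y_u<\infty$. In the latter case \eqref{test} gives $\P(Z>u)=\lim_{y\downarrow y_u}K(x,y)\leq1/u$. As in Kolmogorov's inequality for weak $L^1$ functions, we obtain
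\[
\E[Z^\theta;Y_x>x]\leq\int_0^\infty\min(p_x,1/u)\,\theta u^{\theta-1}du=\frac{p_x^{1-\theta}}{1-\theta}.
\]
Since $Z\leq1$ on $\{Y_x\leq x\}$, it follows that $\E[Z^\theta;Y_x>0]\leq1$.

Consider the bounded function $U=F-c_0e^{-\theta V}$ on $[0,\infty]$. For $x\in[x_2,x_1]$ we have shown that
\[
U(x)\leq\E[U(Y_x);Y_x>0]\leq\P(B<x_\theta)\sup U^+ .
\]
Moreover, $U\leq U(x_2)$ on $[0,x_2]$ and $U\leq0$ on $[x_1,\infty]$. Hence $\sup U^+\leq\P(B<x_\theta)\sup U^+$, so $U\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By \eqref{unif},
\begin{equation}\label{gamma}
\gamma(x):=\inf_{y>x}\frac{-\log K(x,y)}{H(x)-H(y)}=(1+o(1))\frac{I_\rho(x)}{H(x)} .
\end{equation}

\emph{Step 1: the last inequality in (i).} Suppose that $\gamma<\mu<\infty$ on $(0,x_0]$. By Lemma \ref{lem:basic}, the left-continuous function $U=h-\mu H$ is finite, and for every $z\leq x_0$ there is $y>z$ with $U(y)\geq U(z)$. Fix $x<x_0$ and let $z=\sup\{y\in[x,x_0]:U(y)\geq U(x)\}$. Left-continuity gives $U(z)\geq U(x)$. Choose $y>z$ with $U(y)\geq U(z)$. By the definition of $z$ we must have $y>x_0$, so $U(x)\leq U(y)\leq h(x_0)$. Thus $\limsup h/H\leq\mu$.

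If $\P(B=0,A<1)>0$ then $K(x,rx)\geq\P(B=0,Ar<1)>0$ for some $r>1$. Hence $I_\rho$ is bounded, $h/H\to0$ by Step 1, and the theorem holds. From now on we assume that $\P(B=0,A<1)=0$.

\emph{Step 2: the first inequality in (i).} Let $0<\mu<\liminf\gamma$ and $\theta\in(0,1)$. Choose $x_1\leq x_\theta$ such that $\gamma\geq\mu$ on $(0,x_1]$. Apply Lemma \ref{lem:comp} with $V=\mu H$, $c_0=e^{\theta\mu H(x_1)}$ and arbitrarily small $x_2$. We obtain $\liminf h/H\geq\theta\mu$. This proves (i), and also the ``if'' part of (ii).

In the last two steps we assume that $h/H\to\Lambda<\infty$.

\emph{Step 3: $\liminf I_\rho/H\geq\Lambda$.} We may assume that $\Lambda>0$. Fix $r_0>1$. By monotonicity, $h(vx)/H(x)\to\Lambda v^{-\rho}$ uniformly in $v\geq1$. Therefore
\[
h(x)-h(vx)=(\Lambda+o(1))H(x)(1-v^{-\rho})\quad\text{uniformly in }v\geq r_0 .
\]
Given $r>1$, let $n$ be the smallest integer with $r^n\geq r_0$. Then
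\[
1-r^{-n\rho}=(1-r^{-\rho})\sum_{k=0}^{n-1}r^{-k\rho}\geq n r_0^{-\rho}(1-r^{-\rho}).
\]
By \eqref{chain}, uniformly in $r>1$,
\[
-\log K(x,rx)\geq\frac{h(x)-h(r^nx)}{n}\geq(\Lambda+o(1))\,r_0^{-\rho}H(x)(1-r^{-\rho}).
\]
The claim follows by letting $r_0\downarrow1$.

\emph{Step 4: $\limsup I_\rho/H\leq\Lambda$.} Suppose that, for some $\eps>0$, there are arbitrarily small $x_1$ with $I_\rho(x_1)>(\Lambda+2\eps)H(x_1)$. Choose $b\in(0,1)$ such that $(\Lambda+2\eps)b^\rho>\Lambda+\eps$. Since $I_\rho$ is nonincreasing, \eqref{gamma} shows that $\gamma\geq\Lambda+\eps$ on $[bx_1,x_1]$ when such an $x_1$ is small. Hence \eqref{test} holds with $x_2=bx_1$ and
\[
V=\Lambda H+\eps\,(H-H(x_1))^+ .
\]
Fix $\theta\in(0,1)$. Since $h/H\to\Lambda$, there is $c_0$, not depending on $x_1$, such that $F\leq c_0e^{-\theta\Lambda H}$ on $(0,\infty)$. Lemma \ref{lem:comp} yields $h(bx_1)\geq\theta V(bx_1)-\log c_0$. Dividing by $H(bx_1)$ and letting $x_1\to0$, we get $\Lambda\geq\theta(\Lambda+\eps(1-b^\rho))$. This is false for $\theta$ close to $1$.
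\end{proof}

The earlier formulas are recovered by exchanging a limit and an infimum.

\begin{corol}[cf.~{\cite[Thm.~4.1]{BKT22}}]\label{cor:ldm}
If the LDM exists and $g(1)>0$, then $X$ is $\IED^\rho_H(\lambda^*)$.
\end{corol}

\begin{proof}
Clearly $\limsup I_\rho/H\leq\lambda^*$. Suppose that $x_k\to0$ and $1<r_k\to r\in[1,\infty]$, and consider the ratios $-\log K(x_k,r_kx_k)/(H(x_k)(1-r_k^{-\rho}))$. If $r=1$, they tend to infinity because $g(1)>0$. If $r>1$, then for every $r'\in(1,r)$ their lower limit is at least
\[
g(r')/(1-r^{-\rho})\geq\lambda^*(1-r'^{-\rho})/(1-r^{-\rho}).
\]
Letting $r'\uparrow r$, we conclude that $I_\rho/H\to\lambda^*$. Now apply Theorem \ref{thm:crit}(i).
\end{proof}

For positively quadrant dependent coefficients and every $\eps>0$,
\[
\P(A\leq a+\eps)\,\P(B<x-(a+\eps)y)\leq K(x,y)\leq\P(B<x-ay).
\]
If $B$ is $\IED^\rho_H(\lambda)$ with $0<\lambda<\infty$, this gives, as in \cite{BKT22},
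\begin{equation}\label{gind}
g(r)=\lambda(1-ar)^{-\rho}\ \text{ if }ar<1,\qquad g(r)=\infty\ \text{ otherwise},
\end{equation}
and \eqref{lstar} reduces to \eqref{pqd}.

\section{Exact asymptotics of the left tail}\label{sec:exact}

We will work in the variables $s=\log(1/x)$ and $t=\log(1/y)$. The symbols $O$, $o$ and $\sim$ refer to $s\to\infty$.

A \emph{gauge} is a positive integrable function $\eta$ on $[0,\infty)$ such that $|\log\eta(s)-\log\eta(t)|\leq\rho|s-t|/4$. If the numbers $f_n=\sup_{[n,n+1]}|f|$ are summable, then $f=O(\eta)$ for the gauge $\eta(s)=e^{-\rho s/4}+\sum_nf_ne^{-\rho|s-n|/4}$. Given a gauge, we put
\[
\omega=\eta\sqrt M .
\]
Note that $\eta\to0$, $\eta(s)\geq ce^{-\rho s/4}$ and $\omega\to\infty$.

\begin{defin}\label{def:smooth}
We call the pair $(A,B)$ \emph{smooth} if the following conditions hold.

(S1) The LDM exists and $g(0)>0$. The function $g(r)/(1-r^{-\rho})$, $r>1$, attains a finite minimum $\Lambda$ at a point $e^\tau$, and its infimum outside any neighborhood of $e^\tau$ is greater than $\Lambda$. The functions
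\[
G(u)=g(e^u),\qquad\Psi(u)=G(u)+\Lambda e^{-\rho u}
\]
are $C^2$ near $\tau$, and $j:=\Psi''(\tau)>0$.

(S2) There are $\delta>0$, a gauge $\eta$, a $C^3$ function $C$ and a $C^1$ function $\ell$ such that, uniformly for $t\in\Delta_s:=[s-\tau-\delta,s-\tau+\delta]$,
\begin{align}
K(e^{-s},e^{-t})&=\exp\big(-C(s,t)+\ell(s,t)+O(\eta(s))\big),\label{S2a}\\
\partial_s^i\partial_t^kC(s,t)&=M(s)\big[\big((\rho+\partial)^i(-\partial)^kG\big)(s-t)+o(1)\big],\qquad 0\leq i+k\leq2,\label{S2b}
\end{align}
the third derivatives of $C$ are $O(\omega(s)M(s))$, and the first derivatives of $\ell$ are $O(\omega(s))$.
\end{defin}

Condition \eqref{S2b} says that the relation $C(s,t)\sim M(s)G(s-t)$ may be differentiated twice. By (S1), $\Psi(\tau)=\Lambda>0$, $\Psi'(\tau)=0$ and $G'(\tau)>0$. We decrease $\delta$ so that $\delta<\tau/2$, and so that $G'>0$ and $\Psi''\geq3j/4$ on $[\tau-\delta,\tau+\delta]$. In particular, $\Delta_s\subset(s-2\tau,s-\tau/2)$.

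\begin{defin}
For a continuous function $D$, let
\begin{equation}\label{HJ}
\widehat D(s)=\min_{t\in\Delta_s}\big(C(s,t)+D(t)\big).
\end{equation}
An \emph{action} is a $C^3$ function $D$ such that $D''\sim\Lambda\rho^2M$ and $\widehat D(s)=D(s)$ for all large $s$.
\end{defin}

By integration, every action satisfies $D'\sim\Lambda\rho M$ and $D\sim\Lambda M$.

\begin{thm}\label{thm:exact}
Suppose that $(A,B)$ is smooth.
\begin{enumerate}[(i)]
\item An action exists. For every action $D$ and all large $s$, the minimum in \eqref{HJ} is attained at a unique point $T(s)$. We have $s-T(s)\to\tau$ and $T'(s)\to1$.
\item Let $D$ be any action and put
\[
J(s)=C_{tt}(s,T(s))+D''(T(s)),\qquad w(s)=e^{\ell(s,T(s))}D'(T(s))\sqrt{2\pi/J(s)} .
\]
Fix a sufficiently large $b$, and let $n(s)$ be the smallest $n$ for which the iterate $T^n(s)$ is less than $b$. There is a continuous function $Q:[T(b),b]\to(0,\infty)$ such that
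\begin{equation}\label{exact}
\P(X<e^{-s})\sim Q\big(T^{n(s)}(s)\big)\,e^{-D(s)}\prod_{k=0}^{n(s)-1}w\big(T^k(s)\big).
\end{equation}
\end{enumerate}
\end{thm}

The proof is divided into several lemmas. It follows the classical WKB pattern, in which $D$ solves a discrete Hamilton--Jacobi equation and each factor $w$ comes from Laplace's method. The number of factors is unbounded, so the errors have to be summable. The limit $Q$ requires a separate argument, because the steps are nearly deterministic and produce no averaging.

We fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\tau/2,\infty)$, and we write $\chi_m(s)=\chi(s-m)$. For a $C^3$ function $D$ let
\[
e_1=D'/M-\Lambda\rho,\qquad e_2=D''/M-\Lambda\rho^2,\qquad |D|_t=\Omega|e_1(t)|+|e_2(t)|,
\]
where the constant $\Omega$ is chosen in the next lemma.

\begin{lemma}\label{lem:contr}
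There are $\Omega\geq1$, $\eps_0>0$ and $\kappa<1$ with the following property. Suppose that $s$ is large, $D$ is $C^3$ near $\Delta_s$, and $|D|_t\leq\eps_0$ for $t\in\Delta_s$. Then the minimum in \eqref{HJ} is attained at a unique point $T(s)$, which is interior to $\Delta_s$. Near $s$, the function $T$ is $C^2$ and $\widehat D$ is $C^3$. Moreover,
\[
|s-T(s)-\tau|\leq c|D|_{T(s)}+o(1),\qquad|\widehat D|_s\leq\kappa|D|_{T(s)}+o(1).
\]
The threshold for $s$ and the terms $o(1)$ do not depend on $D$.
\end{lemma}

\begin{proof}
Write $u=s-t$. By \eqref{S2b},
\begin{equation}\label{derivs}
\frac{C_t+D'(t)}{M(s)}=-\Psi'(u)+e^{-\rho u}e_1(t)+o(1),\qquad
\frac{C_{tt}+D''(t)}{M(s)}=\Psi''(u)+e^{-\rho u}e_2(t)+o(1).
\end{equation}
If $\eps_0$ is small and $s$ is large, the second expression is at least $j/2$ on $\Delta_s$, and the first has opposite signs at the endpoints. So the minimizer is unique and interior. At $t=T(s)$ we have $\Psi'(u)=e^{-\rho u}e_1+o(1)$, and hence $|u-\tau|\leq c|e_1|+o(1)$. By the implicit function theorem, $T$ is $C^2$ and
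\begin{equation}\label{envelope}
T'=-\frac{C_{st}}{C_{tt}+D''(T)},\qquad\widehat D'=C_s,\qquad\widehat D''=C_{ss}+C_{st}T',
\end{equation}
where the derivatives of $C$ are evaluated at $(s,T(s))$. In particular, $\widehat D$ is $C^3$.

Let $\hat e_1,\hat e_2$ be the quantities $e_1,e_2$ computed for $\widehat D$ at $s$. Since $(\rho+\partial)G=(\rho+\partial)\Psi$, we obtain
\begin{align*}
\hat e_1&=\rho(\Psi-\Lambda)+\Psi'+o(1)=e^{-\rho u}e_1+O(e_1^2)+o(1),\\
\hat e_2&=\rho^2(\Psi-\Lambda)+2\rho\Psi'+\Psi''-\frac{(\rho\Psi'+\Psi'')^2}{\Psi''+e^{-\rho u}e_2}+o(1)
=\frac{\Psi''e^{-\rho u}e_2}{\Psi''+e^{-\rho u}e_2}+O(|e_1|)+o(1).
\end{align*}
Here $\Psi$ is evaluated at $u=s-T(s)\geq\tau/2$, and $e_1,e_2$ are evaluated at $T(s)$. So for small $\eps_0$ there are $\kappa_0<1$ and $c_0$ such that
\[
|\hat e_1|\leq\kappa_0|e_1|+o(1),\qquad|\hat e_2|\leq\kappa_0|e_2|+c_0|e_1|+o(1).
\]
It remains to choose $\Omega\geq1$ so that $\kappa:=\kappa_0+c_0/\Omega<1$.
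\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
For large $m$, let $D=\Lambda M$ on $(-\infty,m]$, and define
\[
D=(1-\chi_m)\Lambda M+\chi_m\widehat D
\]
successively on the intervals $(m+k\tau/2,m+(k+1)\tau/2]$, $k\geq0$. On the first interval $\widehat D=\widehat{\Lambda M}$. By Lemma \ref{lem:contr} and $\Psi(\tau)=\Lambda$, the function $\widehat{\Lambda M}-\Lambda M$ and its first two derivatives are $o(M)$. Hence $|D|_s\leq\eps_0$ on $[m-2\tau,m+\tau/2]$ if $m$ is large. By Lemma \ref{lem:contr} and induction on $k$, the function $D$ is $C^3$ and $|D|_s\leq\eps_0$ for all $s\geq m$. The lemma then gives $\limsup|D|_s\leq\kappa\limsup|D|_s$. So $|D|_s\to0$ and $D$ is an action.

For any action we have $|D|_s\to0$, so Lemma \ref{lem:contr} applies and $s-T(s)\to\tau$. Then $J\sim jM$ and $C_{st}(s,T(s))\sim-jM(s)$, so $T'\to1$ by \eqref{envelope}.
\end{proof}

From now on $D$ is a fixed action.

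\begin{lemma}\label{lem:rec}
Let $f\geq0$ be locally bounded.
\begin{enumerate}[(a)]
\item Suppose that $f(s)\leq(1+c\eta(s))\sup_{\Delta_s}f+c\eta(s)$ for $s>m$. Then
\[
\sup_{s\geq m}f(s)\leq\Big(\sup_{[m-2\tau,m]}f+E_m\Big)e^{E_m},
\]
where $E_m<\infty$ does not depend on $f$, and $E_m\to0$ as $m\to\infty$.
\item Let $v=\omega$ or $v=\omega M$. If $f(s)\leq cv(s)+(1+o(1))f(T(s))$, then $f=O(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eps_k$ be the supremum of $c\eta$ on $[m+k\tau/2,m+(k+1)\tau/2]$, and let $f_k$ be the supremum of $f$ on $[m-2\tau,m+k\tau/2]$. Then $f_{k+1}\leq(1+\eps_k)f_k+\eps_k$. The claim holds with $E_m=\sum_{k\geq0}\eps_k=O(\int_m^\infty\eta)$.

(b) We have $\limsup v(T(s))/v(s)\leq e^{-\rho\tau/4}$. So $f/v\leq c+\kappa'(f/v)\circ T$ for some $\kappa'<1$ and all large $s$. Hence $f/v$ is bounded.
\end{proof}

\begin{lemma}\label{lem:W}
We have $(\log J)'=O(\omega)$. There are positive $C^1$ functions $W$ and $\psi$, with logarithmic derivatives $O(\omega)$, such that $\log\psi(s)=o(s)$ and, for large $s$,
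\[
W(s)=w(s)W(T(s)),\qquad\psi(s)=T'(s)\psi(T(s)).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{envelope} gives
\[
D'''(s)=C_{sss}+3C_{sst}T'+3C_{stt}T'^2+\big(C_{ttt}+D'''(T(s))\big)T'^3 .
\]
By Lemma \ref{lem:rec}(b), $D'''=O(\omega M)$. It follows from this and (S2) that the logarithmic derivatives of $J$, of $T'=-C_{st}/J$, and of $w$ are $O(\omega)$.

Let $f$ be $\log w$ or $\log T'$. For a large $m$, put $\phi=0$ on $(-\infty,m]$ and $\phi=\chi_mf+\phi\circ T$ on $(m,\infty)$. Then $\phi$ is $C^1$, and $\phi'=O(\omega)$ by Lemma \ref{lem:rec}(b). If $f=\log T'$, then $f\to0$ and therefore $\phi(s)=o(s)$. The two functions $e^\phi$ are $W$ and $\psi$.
\end{proof}

Take any $W$ and $\psi$ with these properties, and let
\[
R(s)=F(e^{-s})e^{D(s)}/W(s),\qquad\sigma(s)=J(s)^{-1/2}.
\]
Then $\sigma\omega=O(\eta)$ and $\sigma'=O(\eta)$. Fix a smooth function $\vartheta$ such that $|\vartheta|\leq\delta/2$, $|\vartheta'|\leq1$, and $\vartheta(z)=z$ for $|z|\leq\delta/4$. For large $s$, the average
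\[
\Pi f(s)=\E f\big(T(s)+\vartheta(\sigma(s)N)\big)
\]
involves only the values of $f$ on $\Delta_s$.

\begin{lemma}\label{lem:laplace}
For large $s$, the function $R$ is bounded away from $0$ and $\infty$. It differs from a continuous function by $O(\eta)$, and $R=\Pi R+O(\eta)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:ldm}, $h\sim\Lambda H$. In particular, $F>0$ on $(0,\infty)$. Let $x=e^{-s}$ and $r_\pm=e^{\tau\pm\delta}$. We first localize the integral in
\[
F(x)=\int K(x,y)\,\P(X\in dy).
\]
The set $[0,r_-)\cup[r_+,\infty)$ is a finite union of intervals $[r,r')$ such that $g(r)+\Lambda r'^{-\rho}>\Lambda$. Indeed, since $g(0)>0$, we can use $[0,r_0)$ with $r_0>1$ close to $1$. By (S1), we can use $[r_1,\infty)$ with $r_1$ large. On the closure of the remaining set, $g(r)+\Lambda r^{-\rho}-\Lambda$ is bounded below by a positive constant, again by (S1), so any sufficiently short intervals will do.

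The range $y/x\in[r,r')$ contributes at most $K(x,rx)F(r'x)$ to the integral. Hence the contribution of $y/x\notin[r_-,r_+)$ is $O(e^{-\eps M(s)}F(x))$ for some $\eps>0$. On the remaining range we insert \eqref{S2a} and then integrate by parts. The boundary terms are also $O(e^{-\eps M(s)}F(x))$, because $\ell=o(M)$ and $\Psi(\tau\pm\delta)>\Lambda$. On $\Delta_s$, the function $-C_t$ is positive and of order $M(s)$, so $\ell_t/C_t=O(\eta)$. Therefore
\begin{equation}\label{volterra}
R(s)=(1+O(\eta(s)))\int_{\Delta_s}p_s(t)R(t)\,dt,
\end{equation}
where
\[
p_s(t)=-C_t(s,t)\,e^{\ell(s,t)}\,\frac{W(t)}{W(s)}\,e^{-\Phi_s(t)},\qquad\Phi_s(t)=C(s,t)+D(t)-D(s).
\]

Write $t=T(s)+\sigma z$, where $\sigma=\sigma(s)$. The function $\Phi_s$ and its derivative vanish at $T(s)$, and $\Phi_s''(T(s))=\sigma^{-2}$. On $\Delta_s$ we have $\Phi_s''\geq\sigma^{-2}/2$ by \eqref{derivs}, and $\Phi_s'''=O(\omega M)$. Thus
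\[
\Phi_s(t)\geq z^2/4,\qquad|\Phi_s(t)-z^2/2|\leq c\eta(s)|z|^3 .
\]
The factor in front of $e^{-\Phi_s(t)}$ has logarithmic derivative $O(\omega)$ in $t$. Its value at $T(s)$ is $1/(\sigma\sqrt{2\pi})$, because $-C_t(s,T(s))=D'(T(s))$ and $W(s)=w(s)W(T(s))$. Consequently, for $t\in\Delta_s$ and large $s$,
\[
\big|\sigma\sqrt{2\pi}\,p_s(t)-e^{-z^2/2}\big|\leq c\eta(s)\,(|z|+|z|^3)\,e^{-z^2/4+|z|}.
\]
Also $\P(|\sigma N|>\delta/4)=O(\sigma^2)=O(\eta)$. So the measure $p_s(t)\,dt$ on $\Delta_s$ is within $O(\eta(s))$, in total variation, of the law of $T(s)+\vartheta(\sigma N)$.

In particular, its total mass is $1+O(\eta(s))$. By \eqref{volterra}, Lemma \ref{lem:rec}(a) applies to both $R$ and $1/R$, so both are bounded. Now \eqref{volterra} gives $R=\Pi R+O(\eta)$. It also shows that $R$ is within $O(\eta)$ of the continuous function $s\mapsto\int_{\Delta_s}p_s(t)R(t)\,dt$.
\end{proof}

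\begin{lemma}\label{lem:conv}
As $n\to\infty$, $R(T^{-n}(v))$ converges uniformly in $v\in[T(b),b]$ to a positive continuous function $Q_0(v)$.
\end{lemma}

\begin{proof}
We approximate $R$ by a solution of $f=\Pi f$ whose derivative can be controlled. Let $m$ be large. By Lemma \ref{lem:laplace}, there is a $C^1$ function $f_0$ such that $|R-f_0|\leq c\eta(m)$ on $[m-2\tau,m+\tau/2]$, with $c$ not depending on $m$. Let $f=f_0$ on $[m-2\tau,m]$, and define $f$ recursively on $(m,\infty)$ by
\[
f=(1-\chi_m)f_0+\chi_m\Pi f .
\]
Then $f$ is $C^1$ and $|R-f|\leq c\eta(m)$ on $[m-2\tau,m+\tau/2]$. For $s>m+\tau/2$ we have $f(s)=\Pi f(s)$, so
\[
|R(s)-f(s)|\leq\sup_{\Delta_s}|R-f|+c\eta(s).
\]
By Lemma \ref{lem:rec}(a), $\sup_{s\geq m}|R(s)-f(s)|$ can be made arbitrarily small by taking $m$ large.

Now fix $m$ and differentiate the identity $f=\Pi f$. By Lemma \ref{lem:W},
\begin{align*}
|f'(s)|&\leq\sup_{\Delta_s}\frac{|f'|}{\psi}\cdot\E\Big[\big(T'(s)+|\sigma'(s)N|\big)\,\psi\big(T(s)+\vartheta(\sigma(s) N)\big)\Big]\\
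&\leq\sup_{\Delta_s}\frac{|f'|}{\psi}\cdot\psi(T(s))\,\E\Big[\big(T'(s)+c\eta(s)|N|\big)e^{c\eta(s)|N|}\Big]
\leq(1+c\eta(s))\,\psi(s)\sup_{\Delta_s}\frac{|f'|}{\psi}.
\end{align*}
By Lemma \ref{lem:rec}(a), $f'=O(\psi)$. Since $\psi(s)=e^{o(s)}$ and $\sigma(s)=e^{-\rho s/2+o(s)}$, we get
\[
|f(s)-f(T(s))|=|\Pi f(s)-f(T(s))|\leq\sigma(s)\sup_{\Delta_s}|f'|=O(e^{-\rho s/4}).
\]
We have $T^{-n}(v)\geq v+n\tau/2$, so the continuous functions $f(T^{-n}(v))$ converge uniformly on $[T(b),b]$. As $m$ is arbitrary, the functions $R(T^{-n}(v))$ form a uniformly Cauchy sequence, and their limit is a uniform limit of continuous functions. It is positive by Lemma \ref{lem:laplace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
Let $v=T^{n(s)}(s)\in[T(b),b)$. Then $W(s)=W(v)\prod_{k<n(s)}w(T^k(s))$, and $R(s)=Q_0(v)+o(1)$ by Lemma \ref{lem:conv}. So \eqref{exact} holds with $Q=Q_0W$.
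\end{proof}

\begin{corol}\label{cor:power}
Assume (S1) with $H(x)=x^{-\rho}$, and let $g$ be $C^3$ near $e^\tau$. Suppose that for some real $\nu$, some $\eps>0$ and some positive $C^1$ function $k$,
\[
\P(Arx+B<x)=k(r)\,x^\nu e^{-g(r)x^{-\rho}}(1+O(x^\eps)),\qquad x\to0^+,
\]
uniformly for $r$ near $e^\tau$. Then \eqref{power} holds with a positive continuous $\tau$-periodic function $Q$, and with
\[
\mu=\nu-\frac\rho2,\qquad\theta=\frac\mu2-\frac{\log c_*}{\tau},\qquad c_*=k(e^\tau)\,\Lambda\rho e^{-\rho\tau}\sqrt{2\pi/j}.
\]
\end{corol}

\begin{proof}
Condition (S2) holds with $C=e^{\rho s}G(s-t)$ and $\ell=\log k(e^{s-t})-\nu s$. The function $D(s)=\Lambda e^{\rho s}$ is an action, for which $T(s)=s-\tau$ and $w(s)=c_*e^{-\mu s}$. We can take $W(s)=\exp(-\theta s-\mu s^2/(2\tau))$. By Lemma \ref{lem:conv}, $R(v+n\tau)\to Q_0(v)$ uniformly on $[b-\tau,b]$. In particular $Q_0(b-\tau)=Q_0(b)$, so $Q_0$ has a continuous periodic extension. Put $Q(u)=Q_0(-u)$.
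\end{proof}

\section{Independent coefficients}\label{sec:ind}

In this section $A$ and $B$ are independent and $a=\essinf(A)<1$. Let $\cL(z)=-\log\E e^{-z(A-a)}$, and let $\P_z$ and $\E_z$ refer to the law of $A$ weighted by $e^{\cL(z)-z(A-a)}$. Then $\cL'(z)=\E_zA-a$ decreases to $0$, and $v(z):=-\cL''(z)$ is the variance of $A$ under $\P_z$.

For every law of $A$, the function $v$ is integrable on $[1,\infty)$. We will need only slightly more:
\begin{equation}\label{var}
v\text{ has a nonincreasing integrable majorant }\bar v\text{ on }[1,\infty).
\end{equation}
This holds whenever $v$ is eventually monotone, for instance for every infinitely divisible $A$.

\begin{thm}\label{thm:ind}
Let $A$ and $B$ be independent.
\begin{enumerate}[(i)]
\item Suppose that $a>0$, that \eqref{var} holds, and that
\[
\P(B<x)=\exp\big(-\beta(x)+O(\eta_B(\log(1/x)))\big),\qquad x\to0^+ .
\]
Here $\eta_B$ is nonincreasing and integrable, $\beta$ is $C^3$, $\beta''$ is regularly varying at $0$ with index $-\rho-2$, and $x\beta'''(x)=O(\beta''(x))$. Then $(A,B)$ is smooth, with $H\sim\beta$ and $\tau=(1+\rho)^{-1}\log(1/a)$. Hence \eqref{exact} holds.

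\item Suppose that $a>0$, that $-\log\P(A\leq a+u)=O(u^{-d})$ as $u\to0^+$ for some $d\in(0,1)$, and that
\[
\P(B<x)=c_Bx^\nu e^{-\lambda x^{-\rho}}(1+O(x^\eps)),\qquad c_B,\lambda,\eps>0 .
\]
Let $\Lambda$ be given by \eqref{pqd}, let $q=a^{1/(1+\rho)}$, and put
\[
\mathsf w(x)=c_B(1-q^\rho)^{\nu+1/2}\sqrt{\frac{2\pi\Lambda\rho q^\rho}{1+\rho}}\;x^{\nu-\rho/2}\,\E\exp\Big(-\frac{\Lambda\rho(A-a)}{qx^\rho}\Big).
\]
Let $n=n(x)$ be the smallest integer with $xq^{-n}>1$. Then, for a positive continuous function $Q$ on $[1,1/q]$,
\[
\P(X<x)\sim Q(xq^{-n})\,e^{-\Lambda x^{-\rho}}\prod_{k=0}^{n-1}\mathsf w(xq^{-k}),\qquad x\to0^+ .
\]
If, in addition, $\E e^{-z(A-a)}=c_Az^{-p}(1+O(z^{-\eps}))$ as $z\to\infty$, then Corollary \ref{cor:power} applies, and \eqref{power} holds with $\mu=\nu+\rho(p-1/2)$.

\item Suppose that $a=0$, that $\P(A<x)$ is regularly varying at $0$ with index $p\geq0$, and that $B$ is $\IED^\rho_H(\lambda)$ with $0<\lambda<\infty$. Then $\P(X<x)\sim\E[X^{-p}]\,\P(A+B<x)$ as $x\to0^+$.
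\end{enumerate}
\end{thm}

Part (ii) includes all inverse gamma laws of $B$.

\begin{proof}
In (i) and (ii) the LDM is given by \eqref{gind}, with $\lambda=1$ in (i). The function $\Psi(u)=\lambda(1-ae^u)^{-\rho}+\Lambda e^{-\rho u}$, with $\Lambda$ as in \eqref{pqd}, is strictly convex. At $\tau=\log(1/q)$, where $q=a^{1/(1+\rho)}$, a calculation gives
\begin{equation}\label{jind}
\Psi(\tau)=\Lambda,\qquad\Psi'(\tau)=0,\qquad j=\Lambda\rho(1+\rho)q^\rho/(1-q^\rho).
\end{equation}
So (S1) holds. Choose $\delta,\eps_1>0$ such that $(a+2\eps_1)e^{\tau+\delta}<1$. Below, $x=e^{-s}$ and $y=e^{-t}$, with $t\in\Delta_s$.

(i) By Karamata's theorem, $-x\beta'(x)\sim\rho\beta(x)$ and $x^2\beta''(x)\sim\rho(1+\rho)\beta(x)$. Hence the function $\beta(x-ay)$ satisfies \eqref{S2b}. For $\alpha\in[a,a+\eps_1]$ let
\[
z=-y\beta'(x-\alpha y),\qquad\Theta(s,t,\alpha)=\log z .
\]
Then $z$ is of order $M(s)$, and the first and second partial derivatives of $\Theta$ are bounded.

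We may assume that $\bar v(z)\geq z^{-2}$. For any $c>0$, the suprema of $M(s)\bar v(cM(s))$ over $s\in[n,n+1]$ are summable over large $n$, by comparison with $\int\bar v$. So there is a gauge $\eta$ such that $\eta_B=O(\eta)$ and $z\bar v(z/2)=O(\eta(s))$. By Taylor's formula,
\[
\log\E_ze^{\xi(A-\E_zA)}\leq\xi^2\bar v(z/2)/2,\qquad|\xi|\leq z/2 .
\]
Taking $\xi=\pm\bar v(z/2)^{-1/2}$, we get $|\cL'''(z)|\leq\E_z|A-\E_zA|^3\leq c\bar v(z/2)^{3/2}$. It follows that the function $f(\Theta)=\cL'(e^\Theta)$ satisfies
\[
f=o(1),\qquad f'=-zv(z)=o(1),\qquad f''=-zv(z)+z^2\cL'''(z)=O(\omega(s)).
\]
By the contraction principle, for large $s$ the equation $\alpha=a+f(\Theta(s,t,\alpha))$ has a unique solution $\alpha(s,t)\in[a,a+\eps_1]$, and $\alpha\to a$. By the implicit function theorem $\alpha$ is $C^2$, its first derivatives are $o(1)$, and its second derivatives are $O(\omega)$. With this choice of $\alpha$ we have $\E_zA=\alpha$. Define
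\[
C(s,t)=\beta(x-\alpha y)+\cL(z)-z\cL'(z),\qquad\ell=0 .
\]
Here $0\leq\cL(z)-z\cL'(z)=o(z)$. The differential of this term is $-z\,d\alpha$, and it cancels the derivative of $\beta(x-\alpha y)$ in $\alpha$. Thus
\[
C_s=-x\beta'(x-\alpha y),\qquad C_t=\alpha y\beta'(x-\alpha y).
\]
As functions of $(s,t,\alpha)$, the right-hand sides and their derivatives up to order two are $O(M)$. By the bounds on $\alpha$, the function $C$ is $C^3$, it satisfies \eqref{S2b}, and its third derivatives are $O(\omega M)$.

It remains to prove \eqref{S2a}. Put $\beta=\infty$ on $(-\infty,0]$ and
\[
Z=\beta(x-Ay)-\beta(x-\alpha y)-z(A-\alpha).
\]
By independence,
\begin{equation}\label{tilt}
K(x,y)=e^{O(\eta)}\,\E e^{-\beta(x-Ay)}=e^{O(\eta)}\,e^{-\beta(x-\alpha y)+z(\alpha-a)-\cL(z)}\,\E_ze^{-Z}.
\end{equation}
We have $Z\geq0$ because $\beta$ is convex near $0$. If $A\leq\alpha+\eps_1$ then $Z\leq cM(s)(A-\alpha)^2$. So for large $s$ and all values of $A$,
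\begin{equation}\label{quad}
0\leq1-e^{-Z}\leq cM(s)(A-\alpha)^2 .
\end{equation}
Hence $\E_ze^{-Z}=1+O(M(s)v(z))=1+O(\eta)$, and \eqref{S2a} follows.

(ii) Take $u=z^{-1/(1+d)}$ in the inequality $\cL(z)\leq zu-\log\P(A\leq a+u)$. This gives $\cL(z)=O(z^{1/2-\eps'})$ for some $\eps'\in(0,1/2)$. By concavity, $z\cL'(z)\leq\cL(z)$. Since $\P_z(z(A-a)>\cL(z)+u)\leq e^{-u}$, we also have $\E_z(A-a)^2=O(z^{-1-2\eps'})$.

Now use \eqref{tilt} and \eqref{quad} with $\alpha=a$ and $\beta(x)=\lambda x^{-\rho}-\log(c_Bx^\nu)$. In this case $z=z_0+O(1)$, where $z_0=\lambda\rho y(x-ay)^{-\rho-1}$. We obtain, for some $\eps''>0$,
\begin{equation}\label{Kexpl}
K(x,y)=c_B(x-ay)^\nu e^{-\cL(z_0)}\,e^{-\lambda(x-ay)^{-\rho}}\,(1+O(x^{\eps''})).
\end{equation}
Take $C=\lambda(x-ay)^{-\rho}$ and $\ell=\log(c_B(x-ay)^\nu)-\cL(z_0)$. The first derivatives of $\ell$ are $O(M^{1/2-\eps'})$, so (S2) holds with $M(s)=e^{\rho s}$. The function $\Lambda e^{\rho s}$ is an action, $T(s)=s-\tau$, and \eqref{jind} gives $w(s)=\mathsf w(e^{-s})$. Apply Theorem \ref{thm:exact} with $b$ equal to a multiple of $\tau$. The two products differ by a fixed number of positive continuous factors, which we absorb in $Q$. The last claim follows directly from \eqref{Kexpl}.

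(iii) This is Breiman's argument \cite{Breiman}. Since $\P(X<x)\leq\P(B<x)$, all negative moments of $X$ are finite. By Potter's bounds \cite[Thm.~1.5.6]{BGT}, $\P(A<u/y)\leq c(1+y^{-p-1})\P(A<u)$ for all $y>0$ and small $u$. Dominated convergence gives $\P(AX<u)\sim\E[X^{-p}]\P(A<u)$ as $u\to0^+$. Substitute $u=x-B$ and integrate over $\{B<x\}$.
\end{proof}

\begin{remark}
The error $O(\eta)$ in \eqref{S2a} cannot be weakened to $o(1)$. Let $A$ be constant in part (ii), and multiply $\P(B<x)$ near $0$ by $1+1/\log(1/x)$. If we include the new factor in $\ell$, then $w(s)$ is multiplied by $1+1/s+O(s^{-2})$. By Theorem \ref{thm:exact}, $\P(X<x)$ is multiplied by a factor of order $(\log(1/x))^{1/\tau}$.
\end{remark}

\begin{example}\label{ex:osc}
We show that $Q$ in \eqref{power} need not be constant. Let $B=N^{-2}$, and let $\sqrt A$ take the values $1/4$ and $1/2$ with equal probabilities. Theorem \ref{thm:ind}(ii) and Corollary \ref{cor:power} give $\P(X<x)\sim Q(\log x)\,xe^{-8/(9x)}$.

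Since $B$ is strictly $1/2$-stable, $X\stackrel{d}{=}S^2N^{-2}$, where $S$ is independent of $N$ and solves $S\stackrel{d}{=}1+\sqrt A\,S$. Let $U=S-4/3\in[0,2/3]$. The law of $U$ is the equal mixture of the laws of $U/4$ and $1/3+U/2$. So $\P(U\leq u)$ is of order $\sqrt u$ near $0$, and it is constant on each interval $[4^{-k}/6,4^{-k}/3)$. The event $\{U>x^{2/3}\}$ is negligible in the following expectations, so
\[
\P(X<x)\sim\sqrt{2x/\pi}\;\E\big[S^{-1}e^{-S^2/(2x)}\big]\sim\tfrac34\sqrt{2x/\pi}\;e^{-8/(9x)}\,\E e^{-4U/(3x)} .
\]
If $Q$ were constant, Karamata's Tauberian theorem \cite[Sect.~1.7]{BGT} would give $\P(U\leq u)\sim c\sqrt u$. The intervals of constancy rule this out.
\end{example}

\section{Dependent coefficients}\label{sec:dep}

\subsection{Three examples}
In this subsection $\rho=1$. The first two examples use the full strength of Theorem \ref{thm:crit}.

\begin{example}
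Let $\P(B<x)=e^{-1/x}$ and $A=\alpha(B)$, where $\alpha(b)=\frac12+\frac14\sin\log\log(e+1/b)$. For every $\eps>0$, we have $\alpha(b)-\alpha(x)\to0$ uniformly in $b\in[\eps x,x]$ as $x\to0^+$. So if $x_k\to0$ and $\alpha(x_k)\to\alpha_0$, then
\[
-x_k\log K(x_k,rx_k)\to1/(1-\alpha_0r)^+,\qquad r\geq0 .
\]
The limit depends on the sequence. Hence no choice of $H$ gives an LDM with $0<g(0)<\infty$. However, the proof of Corollary \ref{cor:ldm}, applied along such sequences, shows that $I_1(x)\sim x^{-1}(1-\sqrt{\alpha(x)})^{-2}$. This function is regularly varying with index $-1$, so
\[
-\log\P(X<x)\sim x^{-1}\big(1-\sqrt{\alpha(x)}\big)^{-2}.
\]
Thus $B$ and $X$ are both IED, but $\log\P(X<x)/\log\P(B<x)$ has no limit.
\end{example}

\begin{example}
Let $U$ be uniform on $(0,1)$, $A=1-U$ and $B=U^2$, so that $\P(B<x)=\sqrt x$. Let $x$ be small and $y>x$. If $K(x,y)>0$ then $y<x/(1-\sqrt x)$, and solving a quadratic inequality gives $K(x,y)=(y^2-4(y-x))^{1/2}$. Hence $K(x,y)\leq2x$ and $1-x/y<y/4=(1+o(1))x/4$. On the other hand, $K(x,y)\geq\sqrt\eps\,x$ for $y=x+(1-\eps)x^2/4$ and $\eps\in(0,1)$. These bounds determine $I_1$, and Theorem \ref{thm:crit} gives
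\[
-\log\P(X<x)\sim I_1(x)\sim\frac4x\log\frac1x .
\]
On this scale the LDM equals $0$ on $[0,1]$ and $\infty$ on $(1,\infty)$. It is degenerate, and \eqref{lstar} does not give the constant.
\end{example}

\begin{example}
Let $A$ be uniform on $(0,1)$ and $B=1/(A\mathcal E)$, where $\mathcal E$ is an independent exponential random variable with mean $1$. With $H(x)=1/x$, the LDM is $g(r)=\inf_{0<\alpha\leq1}1/(\alpha(1-\alpha r)^+)$. So $B$ is $\IED^1_H(1)$, and formula \eqref{pqd} would give the constant $1$. For $r>1$, Laplace's method yields, locally uniformly in $r$,
\[
K(x,rx)=\frac1r\int_0^1\exp\Big(-\frac{r}{xu(1-u)}\Big)du=\frac{\sqrt{\pi x}}{4r^{3/2}}\,e^{-4r/x}(1+O(x)).
\]
Corollary \ref{cor:power} applies with $\tau=\log2$, $\Lambda=j=16$, $\mu=0$ and $c_*=\pi/4$. Therefore
\[
\P(X<x)\sim Q(\log x)\,x^{\log_2(4/\pi)}\,e^{-16/x}.
\]
\end{example}

\subsection{The Fleming--Viot equation}
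Start two independent Brownian motions at $1$. Let $\zeta$ be the first time one of them hits $0$, and let $Y$ be the position of the other one at that time. The joint density of $(Y,\zeta)$ is
\begin{equation}\label{FVdens}
\frac{e^{-1/(2t)}}{\pi t^2}\Big(e^{-(y-1)^2/(2t)}-e^{-(y+1)^2/(2t)}\Big),\qquad y,t>0,
\end{equation}
and \eqref{sfpe} with $(A,B)=(Y^{-2},\zeta Y^{-2})$ has a unique solution; see \cite[Sect.~8]{BKT19}. The relation $x\log\P(X<x)\to-1/2$ was sketched there and proved in \cite{BKT22}. In fact the whole distribution can be found.

\begin{propo}\label{prop:FV}
For this pair, $X\stackrel{d}{=}N^{-2}$. That is, $X$ is inverse gamma with parameters $(1/2,1/2)$. In particular, $\P(X<x)\sim\sqrt{2x/\pi}\,e^{-1/(2x)}$ as $x\to0^+$.
\end{propo}

\begin{proof}
Let $N_1,N_2,N_3$ be independent standard normal random variables, independent of $(Y,\zeta)$. By uniqueness, it suffices to show that
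\[
V:=(AN_1^{-2}+B)^{-1/2}=Y(N_1^{-2}+\zeta)^{-1/2}
\]
has the law of $|N|$. A law on $(0,\infty)$ is determined by its sine transform, so we compute $\E\sin(\xi V)$.

The density of $N_2^{-2}$ is $(2\pi)^{-1/2}t^{-3/2}e^{-1/(2t)}$. Since the sine is odd, the two terms in \eqref{FVdens} combine into one Gaussian integral over the real line. This gives
\[
\E\sin(\xi V)=2\,\E\sin\Big(\xi\,\frac{1+N_3/|N_2|}{(N_1^{-2}+N_2^{-2})^{1/2}}\Big).
\]
Write $(|N_1|,|N_2|)=(S\cos\phi,S\sin\phi)$. Here $\phi$ is uniform on $(0,\pi/2)$, and $S$ is independent of $\phi$, with density $se^{-s^2/2}$. The argument of the sine becomes $\xi(S\sin\phi\cos\phi+N_3\cos\phi)$. Integration by parts gives $\E\sin(kS)=\sqrt{\pi/2}\,ke^{-k^2/2}$. Therefore
\[
\E\sin(\xi V)=2\sqrt{\frac2\pi}\int_0^{\pi/2}\xi\sin\phi\cos\phi\;e^{-\xi^2(1-\sin^4\phi)/2}\,d\phi
=\sqrt{\frac2\pi}\,e^{-\xi^2/2}\int_0^\xi e^{u^2/2}\,du,
\]
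where we substituted $u=\xi\sin^2\phi$. The right-hand side is the solution of $f'(\xi)=\sqrt{2/\pi}-\xi f(\xi)$ with $f(0)=0$. Another integration by parts shows that $\E\sin(\xi|N|)$ solves the same problem.
\end{proof}

\end{document}
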